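# Can a Decision Market Always Take the Best Action?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal asks experts to forecast the consequences of her actions, takes one action, and observes only its outcome. Strictly proper decision markets must give every action positive probability. Hudson (2025) escaped this requirement when all experts have the same information, and left the case of private information open. We settle that case for finite information structures. We introduce the Residual Scoring Rule, which tests a forecast only to the extent that it departs from the expert's own prediction of a baseline supplied by his peers. It yields one mechanism, independent of the prior, whose equilibrium is unique, strict and truthful in every nonredundant structure. The principal takes her best action given all the experts' information with probability one if and only if the structure admits no undetectable flow of misreports. This condition holds generically. When it fails, no mechanism combines the best action with strict incentives. Even with weak incentives, no mechanism guarantees the best action in every structure.

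## 1. Introduction

Forecasts are usually requested in order to be acted upon. Experts predict the outcome of each available action, a principal picks one, and the experts are paid when its outcome is seen. Decision markets and futarchy follow this plan (Hanson, 2013). The difficulty is that forecasts for rejected actions are never checked, and an expert may gain by steering the principal toward an action that is easy to predict.

Othman and Sandholm (2010) showed that no scoring rule is strictly proper when the principal always picks the action that looks best. Chen, Kash, Ruberry and Shnayder (2014) showed that a strictly proper decision market must give every action positive probability. Hudson (2025) found a way out when two or more experts have identical information, and left open what happens when their information differs. That is the case for which markets are meant.

This paper characterizes when privately informed experts can be given strict incentives while the principal always takes her best action. The principal knows nothing about the information structure, and the guarantee holds in every equilibrium.

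Our first result is a scoring rule. An expert reports a forecast and also predicts a baseline computed from his peers' reports. The principal departs from her preferred action, in order to test him, with probability proportional to the gap between these two reports. Truthful forecasting is optimal however the peers behave. If the peers' reports make the baseline unbiased, a truthful expert has no gap and is never tested. With two states and conditionally independent signals, seven numbers per expert suffice (Proposition 1).

We then treat arbitrary finite structures. Supplemental questions about the other experts' answers reveal the information structure, from which the mechanism builds the baselines. The equilibrium is unique and truthful, and no test occurs under a condition that we call *detectability* (Theorem 1). Detectability is also necessary, even for a designer who knows the structure and may select among equilibria (Theorem 2). For an expected-utility principal, it fails only if some expert has exclusive information that never changes the decision and concerns only rejected actions. Finally, giving up strictness does not make it possible to succeed everywhere (Theorem 3).

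Section 2 presents the model and the scoring rule. Sections 3 and 4 prove sufficiency and necessity. Section 5 removes the principal's preferences from the payments and compares our results with Hudson's. Section 6 reviews related work.

## 2. The Decision Elicitation Problem

A principal chooses from a finite set $A$, and an outcome in a finite set $O$ follows. A *forecast* is an element of $Q=\Delta(O)^A$. Her *choice rule* is a Borel map $d:Q\to A$, for example expected-utility maximization. There are $n\ge2$ risk-neutral experts, indexed modulo $n$, who care only about their payments.

An *information structure* consists of:

- finite type sets $T_i$;
- a common prior $\pi$ on $T=\prod_iT_i$, with positive marginals;
- a forecast $q(t)\in Q$ for each $t\in\operatorname{supp}\pi$.

If action $a$ is taken at profile $t$, the outcome is drawn from $q_a(\cdot\mid t)$. The experts know the structure and the principal does not. She would like to take $D(t)=d(q(t))$. Off the support of $\pi$, we let $D(t)$ be a fixed action $a_0$.

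A *mechanism* collects one message from each expert. It then selects an action, possibly at random, and makes bounded payments that may depend on the messages, its own randomization and the outcome. All maps are Borel. *Equilibrium* means Bayes–Nash equilibrium, with mixing allowed.

**Definition 1.** An equilibrium is *exact* if the action is $D(t)$ with probability one. It is *strictly separating* if each type strictly prefers his own strategy to that of any other type of the same expert. A mechanism *solves* a structure if it has a unique equilibrium there, and that equilibrium is exact and strictly separating.

Strict separation is the counterpart of strict properness: an expert loses by misreporting any part of his information.

We use the standard requirement that distinct types have distinct belief hierarchies (Mertens and Zamir, 1985). At stage $0$, place all types of an expert in one class. At stage $k+1$, place two types of expert $i$ in the same class if they agree on

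$$\sum_{t_{-i}\in E}\pi(t_{-i}\mid t_i)\,q_a(o\mid t_i,t_{-i})$$

for all $a$, all $o$, and every product $E$ of stage-$k$ classes of the other experts. The structure is *nonredundant* if any two types of an expert are separated at some stage. It suffices that different types have different expectations of $q(t)$.

### 2.1 The Residual Scoring Rule

Suppose the principal wants an expert's probability $y$ that $\theta=1$, where $\theta\in\{0,1\}$. Let $P$ be a bounded *baseline* computed from the other experts' messages. The expert reports a claim $c$ about $\theta$ and a prediction $f$ of $P$. His *residual* is $b=c-f$, and the Residual Scoring Rule (RSR) pays him

$$2b(\theta-P)-b^2-(f-P)^2 .$$

If he expects $P$ to equal $p$ on average, his expected payment is

$$(y-p)^2-\operatorname{Var}P-\big(b-(y-p)\big)^2-(f-p)^2 .\tag{1}$$

The unique optimum is $f=p$ and $c=y$, *whatever $P$ is*. The state enters only through the term $2b\theta$. That term can be paid in expectation by observing $\theta$ with probability proportional to $|b|$. So if the baseline is unbiased, meaning $p=y$, the state is never observed.

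We illustrate with the usual two-state model, in which signals need not be finite. A safe action has a known outcome, and a risky action succeeds exactly when $\theta=1$. Signals are independent given $\theta$, and the posteriors $y_i=\Pr(\theta=1\mid t_i)$ lie in $(0,1)$. The principal knows only a number $B$ such that, for all $i$,

$$\delta_i:=E[y_i\mid\theta=1]-E[y_i\mid\theta=0]\ge 1/B>0 .$$

The mechanism has four steps.

1. Expert $i$ reports $c_i\in[0,1]$ and $f_i\in[-B,B]$. He also reports a prediction $e_i\in[0,1]$ of $c_{i+1}$, and a prediction $z_i\in[0,1]^4$ of $(c_{i-1},\,e_{i-1},\,c_{i-1}e_{i-1},\,e_{i-1}^2)$.
2. The moments $z_{i+1}$ define a least-squares line of $c_i$ on $e_i$. The baseline $P_i$ is this line evaluated at $c_{i+1}$ and truncated to $[-B,B]$. It is $0$ if the implied variance of $e_i$ is not positive.
3. Expert $i$ receives the RSR, less the squared errors of $e_i$ and $z_i$. The term $2b_i\theta$ is paid through a *test*. With probability $|b_i|/(n(B+1))$, the principal takes the risky action and pays him $2n(B+1)\operatorname{sign}(b_i)\,\theta$. Tests of different experts are disjoint events.
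4. If there is no test, she acts on the pooled posterior, computed as in the proof below. If that formula is undefined, she takes the safe action.

**Proposition 1.** *The equilibrium is unique up to null sets. In it, $c_i=f_i=y_i$, no test occurs, and the principal acts on $\Pr(\theta=1\mid t_1,\dots,t_n)$. Moreover, however the others behave, the claim $c_i$ costs expert $i$ at least $\frac12(c_i-y_i)^2$ relative to his best reply, and observing his signal raises his expected payment by at least $\frac12\operatorname{Var}y_i$.*

*Proof.* By (1), every best reply has $c_i=y_i$. Put $m=E[y_{i+1}\mid\theta=0]$ and $\delta=\delta_{i+1}$. Conditional independence then forces $e_i=m+\delta y_i$.

Next, $z_{i+1}$ must be the true vector of conditional moments. Expert $i+1$ considers both states possible and $\delta_i>0$, so he regards $e_i$ as nonconstant. His line is therefore $c_i=(e_i-m)/\delta$. Hence $P_i=(y_{i+1}-m)/\delta$, which lies in $[-B,B]$, and $E[P_i\mid t_i]=y_i$. Thus $f_i=y_i$ and $b_i=0$. These reports are mutual best replies.

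The line reveals $m$ and $\delta<1$, and hence the prior $\mu=m/(1-\delta)$. The pooled odds are $\big(\frac{1-\mu}{\mu}\big)^{n-1}\prod_i\frac{c_i}{1-c_i}$.

The arguments of the last two squares in (1) add up to $c-y$, which gives the first bound. The maximum of (1) is

$$\tfrac12y^2+2(p-y/2)^2-E P^2 .$$

The maximized scores for $e_i$ and $z_i$ are convex in the expert's belief. His best payoff is therefore $\frac12y^2$ plus a convex function of his belief, and Jensen's inequality gives the second bound. ∎

Both bounds are half of what a quadratic score would provide if $\theta$ were always observed.

## 3. Detectability: Sufficiency

### 3.1 Twins and Undetectable Flows

Two distinct types $s,r$ of expert $i$ are *twins* if $\pi(\cdot\mid s)=\pi(\cdot\mid r)$. Suppose the principal follows $D$ and type $s$ poses as $r$. What she observes, namely the other experts' types and the outcome, then has distribution

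$$R_{s\to r}(t_{-i},o)=\pi(t_{-i}\mid s)\,q_{D(r,t_{-i})}(o\mid s,t_{-i}).$$

**Definition 2.** A *flow* assigns a number $\lambda(s,r)\ge0$ to each ordered pair of twins of expert $i$. It is *undetectable* if, for every type $r$,

$$\sum_s\lambda(s,r)\,R_{s\to r}=\Big(\sum_s\lambda(r,s)\Big)R_{r\to r}.$$

Expert $i$ is *detectable* if his only undetectable flow is zero. A structure is detectable if every expert is.

An undetectable flow is a circulation of misreports that leaves the distribution of observations unchanged. Given a *score* $x:T_i\times T_{-i}\times O\to\mathbb R$, write

$$U_x(s,r)=\sum_{t_{-i},o}R_{s\to r}(t_{-i},o)\,x(r,t_{-i},o).$$

Collecting the coefficients of each $x(r,\cdot,\cdot)$ shows that a flow is undetectable exactly when

$$\sum_{s,r}\lambda(s,r)\big[U_x(s,s)-U_x(s,r)\big]=0\quad\text{for every }x.\tag{2}$$

Call $x$ *strict* if $U_x(s,s)>U_x(s,r)$ for all $s\ne r$.

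**Lemma 1.** *Expert $i$ is detectable if and only if he has a strict score. The score can be taken to have rational values in $[\frac12,1]$.*

*Proof.* Gordan's theorem says that finitely many linear forms can be made simultaneously positive if and only if no nontrivial nonnegative combination of them vanishes. By (2), detectability is therefore equivalent to the existence of an $x$ with $U_x(s,s)>U_x(s,r)$ for all twins.

Add to such an $x$ a multiple $K$ of the quadratic score

$$\beta(r,t_{-i})=2\pi(t_{-i}\mid r)-\|\pi(\cdot\mid r)\|_2^2 .$$

This raises $U_x(s,s)-U_x(s,r)$ by $K\|\pi(\cdot\mid s)-\pi(\cdot\mid r)\|_2^2$, so the sum is strict for large $K$. Strictness survives positive affine transformations and small perturbations. ∎

The condition is easy to check in the leading cases.

**Proposition 2.**

*(a) An expert without twins is detectable under every choice rule.*

*(b) Suppose $d$ maximizes the expectation of $u(a,o)$ and breaks ties by a fixed order. Then expert $i$ fails to be detectable if and only if he has twins $s,r$ with the following property. At every $t_{-i}$ they consider possible, $D(s,t_{-i})=D(r,t_{-i})$, and this action has the same outcome distribution at both profiles.*

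The proof is in the appendix. Fix the type sets, and let $|O|\ge2$. For every $\pi$, almost every $q$ gives a nonredundant structure, and by (b) this structure is detectable for an expected-utility principal. If two experts have at least two types each, then almost every $\pi$ has no twins, so (a) applies to any principal.

### 3.2 Supplemental Questions

Each expert $i$ will submit a list of answers $c_i\in C=[0,1]^{\{1,2,\dots\}}$. We use the inner product $\langle v,w\rangle=\sum_k2^{-k}v_kw_k$ and its norm. Elements of $C$, and differences of two such elements, have norm at most $1$.

For each $i$, fix a sequence of triples $(g_{ik},a_{ik},o_{ik})_{k\ge1}$. Here $g_{ik}$ is a monomial in those answers of the other experts that have index below $k$. Every triple consisting of a monomial, an action and an outcome must occur. To obtain such a sequence, list every triple infinitely often, and replace a monomial by $1$ whenever it appears too early.

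Question $k$ asks for the expectation of

$$W_{ik}(c_{-i},t)=g_{ik}(c_{-i})\,q_{a_{ik}}(o_{ik}\mid t).$$

The *true answers* $h_i(s)\in C$ are defined by recursion on $k$:

$$h_i(s)_k=\sum_{t_{-i}}\pi(t_{-i}\mid s)\,W_{ik}\big(h_{-i}(t_{-i}),(s,t_{-i})\big).$$

Link two types if they occur together in a profile of positive probability. Each connected component, with the conditional prior, is itself an information structure. Passing to a component preserves true answers and nonredundancy. Twins lie in the same component, so an expert is detectable if and only if he is detectable in every component.

Call $c\in C$ *regular for $j$* if it is the true answer list of a type of expert $j$ in some connected nonredundant structure.

**Lemma 2.** *In a nonredundant structure, each $h_j$ is injective. A list $c$ that is regular for $j$ determines its connected structure $J_j(c)$ uniquely, once types are named by their true answers. The set of such lists and the map $J_j$ are Borel.*

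The proof is in the appendix.

### 3.3 The Mechanism

Fix an integer $N\ge3$. The integers $\ell\ge N$ are called *labels*. The message of expert $i$ consists of:

- answers $c_i\in C$;
- a label $\ell_i$;
- a prediction $f_{i\ell}\in C$ for every label $\ell$.

Each label will carry a baseline $P_\ell\in C$, an action $\alpha_\ell$, and a reward $X_\ell:O\to[0,1]$. We suppress their dependence on $i$.

**Default action.** Suppose $c_1$ is regular for expert $1$, and $c=(c_1,\dots,c_n)$ is the list of true answers at a profile $t$ of $J_1(c_1)$. Then let $\bar a(c)=D(t)$. Otherwise let $\bar a(c)=a_0$.

**Offers to expert $i$.** Suppose the following three conditions hold:

- $c_{i+1}$ is regular for $i+1$;
- expert $i$ is detectable in $J=J_{i+1}(c_{i+1})$;
- $c_{-i}$ is the list of true answers of a profile $t_{-i}$ of types in $J$.

Take the first strict score $x$ for $i$ in $J$, in a fixed enumeration of the rational arrays with values in $[\frac12,1]$. Let $L\ge N$ be the least integer such that

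$$U_x(s,s)-U_x(s,r)>1/L\qquad\text{for all }s\ne r.\tag{3}$$

Give the types of $i$ in $J$ the labels $L,L+1,\dots$, in the lexicographic order of their true answers. These labels are *active*. For the label $\ell$ of type $r$, set

$$P_\ell=h_i(r),\qquad \alpha_\ell=D(r,t_{-i}),\qquad X_\ell(o)=x(r,t_{-i},o).$$

All other labels are *inactive*, and so is every label if one of the three conditions fails. An inactive label has $P_\ell=0$, $X_\ell=0$ and $\alpha_\ell=\bar a(c)$.

**Decision and payment.** Draw one expert $i$ uniformly. Only he is paid. Write $\ell=\ell_i$ and $b=c_i-f_{i\ell}$.

1. With probability $1-\|b\|/\ell$, take action $\alpha_\ell$ and pay him $X_\ell(o)$.
2. With probability $\|b\|/\ell$, run a *test*. Take a uniformly random action $a$ and pay him
$$|A|\,\mathbf 1\{a=\alpha_\ell\}X_\ell(o)+2\big\langle b/\|b\|,\widehat W\big\rangle,$$
where $\widehat W_k=|A|\,g_{ik}(c_{-i})\,\mathbf 1\{(a,o)=(a_{ik},o_{ik})\}$.
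3. In either case, charge him
$$\frac{2\langle b,P_\ell\rangle+\|b\|^2}{\ell}+\sum_{\ell'\ge N}2^{-\ell'}\|f_{i\ell'}-P_{\ell'}\|^2 .$$

The last sum is the counterfactual scoring rule of Chen, Wang and Zhang (2026). The expert predicts the baseline of every label he might have chosen, so the scoring of these predictions does not bias his choice of label.

Call this mechanism $\mathcal M_N$. It is Borel by Lemma 2, and it depends only on $n$, $A$, $O$, $d$ and $N$. Its payments are at most $3|A|+2$ in absolute value. Rescaling and adding a constant places them in $[0,\eta]$ for any $\eta>0$, without changing incentives.

**Theorem 1.** *In every nonredundant structure, $\mathcal M_N$ has a unique equilibrium. Each type's message is his unique best reply, and $c_i=h_i(t_i)$. The principal takes $D(t)$ with probability at least $1-1/N$. If the structure is detectable, no test occurs and $\mathcal M_N$ solves it.*

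*Proof.* **Step 1: best replies.** Condition on the type profile $t$, on all messages, and on expert $i$ being drawn. In a test, $\widehat W$ has mean $W_i=(W_{ik}(c_{-i},t))_k$. The reward has mean

$$\bar X_\ell=\sum_oq_{\alpha_\ell}(o\mid t)X_\ell(o)$$

whether or not there is a test. The expected payment is therefore

$$\bar X_\ell+\frac{2\langle b,W_i-P_\ell\rangle-\|b\|^2}{\ell}-\sum_{\ell'}2^{-\ell'}\|f_{i\ell'}-P_{\ell'}\|^2.\tag{4}$$

For each fixed $\ell$, none of $W_i$, $P_\ell$ and $\bar X_\ell$ depends on the message of $i$. For $\bar X_\ell$, this holds because $\alpha_\ell$ depends on $c_i$ only when $X_\ell=0$.

Fix a type $s$ and arbitrary strategies for the other experts. Let $w$, $p_\ell$ and $\bar x_\ell$ be his expectations of $W_i$, $P_\ell$ and $\bar X_\ell$. Up to a constant and the factor $1/n$, his payoff is

$$\bar x_\ell+\frac{\|w-p_\ell\|^2}{\ell}-\frac{\|b-(w-p_\ell)\|^2}{\ell}-\sum_{\ell'}2^{-\ell'}\|f_{i\ell'}-p_{\ell'}\|^2 .$$

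The points $w$ and $p_{\ell'}$ lie in $C$. For any label, the last two terms vanish exactly when $c_i=w$ and $f_{i\ell'}=p_{\ell'}$ for all $\ell'$. So a message is a best reply if and only if it contains these reports and its label maximizes

$$V(\ell)=\bar x_\ell+\|w-p_\ell\|^2/\ell .$$

**Step 2: the answers are true.** Consider any equilibrium. Suppose that all answers with index below $k$ are almost surely true, which is vacuous for $k=1$. The monomial $g_{ik}$ involves only those answers, so $w_k=h_i(s)_k$. By Step 1, answer $k$ is almost surely true as well. By induction, $c_i=h_i(t_i)$ almost surely for every $i$.

**Step 3: the labels.** Suppose the other experts' answers are true, and let $J$ be the component containing $s$. Then $w=h_i(s)$. By Lemma 2, $J_{i+1}(c_{i+1})=J$ at every profile that $s$ considers possible.

Suppose first that $i$ is detectable in $J$. The score $x$, the active labels and their baselines are then the same at all those profiles. There are three kinds of label.

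- His own label gives $V=U_x(s,s)\ge\frac12$.
- The label of a type $r\ne s$ gives $V\le U_x(s,r)+1/L<U_x(s,s)$, by (3).
- An inactive label gives $V\le1/N<\frac12$.

His own label is therefore the unique maximizer. For it, $p_\ell=h_i(s)=w$, so $b=0$. If he is drawn, there is no test and the action is $\alpha_\ell=D(t)$.

Suppose instead that $i$ is not detectable in $J$. Every label is then inactive, and $V(\ell)=\|w\|^2/\ell$. We have $w\ne0$, because the answers for the monomial $1$ include outcome probabilities that sum to one. So $\ell=N$ is the unique maximizer. If he is drawn, a test has probability at most $1/N$. Otherwise the action is $\bar a(c)=D(t)$.

**Step 4: conclusion.** Steps 2 and 3 leave one candidate profile. In it all answers are true, so by Steps 1 and 3 each type's message is his unique best reply. The profile is thus an equilibrium. Distinct types send distinct messages by Lemma 2, so it is strictly separating. The statements about the action follow from Step 3. ∎

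**Remark.** The proof does not require the experts to coordinate their expectations. After $k$ rounds of deleting messages that are never best replies, the first $k$ answers are true. One further round after the limit leaves only the equilibrium.

## 4. Detectability: Necessity

### 4.1 Strict Incentives

A designer who knows the structure, and who may choose her favorite equilibrium, can do no better than $\mathcal M_N$.

**Theorem 2.** *For a nonredundant structure, the following are equivalent.*

1. *Some mechanism, possibly tailored to the structure, has an exact and strictly separating equilibrium.*
2. *The structure is detectable.*
3. *The mechanism $\mathcal M_N$ solves the structure.*

*Proof.* Theorem 1 shows that statement 2 implies statement 3, which plainly implies statement 1.

Suppose $\sigma$ is an equilibrium as in statement 1. For $(r,t_{-i})\in\operatorname{supp}\pi$, the strategies $\sigma_i(r)$ and $\sigma_{-i}(t_{-i})$ lead to the action $D(r,t_{-i})$ almost surely. Let $x(r,t_{-i},o)$ be the expected payment to $i$ under these strategies if the outcome is $o$. Set $x=0$ elsewhere.

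A twin $s$ of $r$ considers the same profiles $t_{-i}$ possible as $r$ does. He therefore earns $U_x(s,r)$ by playing $\sigma_i(r)$, and $U_x(s,s)$ in equilibrium. Strict separation makes every bracket in (2) positive, so every undetectable flow is zero. ∎

### 4.2 Weak Incentives

One might hope to take the best action in every structure by letting experts be indifferent about irrelevant information. The next result rules this out. Let the actions be *safe* and *risky*, let the outcomes be success and failure, and let the principal maximize the probability of success.

**Theorem 3.** *For every $n\ge2$ there are nonredundant structures $I_0$ and $I_1$, the latter without twins, with the following property. Any mechanism that has an exact equilibrium at $I_0$ has an equilibrium at $I_1$ in which the principal takes the wrong action with probability greater than $\frac12$.*

Thus no mechanism has, in every nonredundant structure, at least one equilibrium and only exact equilibria. Any mechanism that solves all the structures solved by $\mathcal M_N$ must fail at $I_0$.

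*Proof.* In both structures the safe action succeeds with probability $\frac12$, and experts $3,\dots,n$ have one type each.

In $I_0$, the types $r_1,r_2$ are independent and uniform on $\{-1,0,1\}$. The risky action succeeds with probability

$$v_0(r_1,r_2)=\tfrac25+\tfrac{r_1+r_2}{40}<\tfrac12 .$$

The three types have different forecasts, so $I_0$ is nonredundant.

In $I_1$, the type of expert $i\in\{1,2\}$ is a pair $(r_i,\xi_i)\in\{-1,0,1\}\times\{-1,1\}$. Put

$$\rho_i=r_i+\tfrac12\xi_i\mathbf 1\{r_i=0\},\qquad \gamma=\frac{3+r_1+r_2}{50}.$$

The prior and the success probability of the risky action are

$$\pi(t)=\frac{1+\gamma\xi_1\xi_2}{36},\qquad v_1(t)=\frac{v_0(\rho_1,\rho_2)+\xi_1\xi_2/4}{1+\gamma\xi_1\xi_2}.$$

Here $v_0(\rho_1,\rho_2)\in[0.35,0.45]$ and $\gamma\in[0.02,0.1]$. Hence $v_1\in(0,1)$, and $v_1>\frac12$ exactly when $\xi_1=\xi_2$. That event has probability greater than $\frac12$.

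Summing over $\xi_2$ shows that each type of expert $1$ regards $r_2$ as uniform. Given $r_2$, he assigns probability $v_0(\rho_1,r_2)$ to the success of the risky action. The same holds with the two experts exchanged. In particular, the type $(0,1)$ forms a class by itself at stage $1$. Type $(r,\xi)$ assigns probability $\big(1+\xi(3+r)/50\big)/6$ to the other informed expert having type $(0,1)$. These six numbers are distinct, so $I_1$ is nonredundant and has no twins.

Let $\sigma$ be an exact equilibrium at $I_0$, so that the safe action is taken almost surely. For $\rho\in[-1,1]$, let $F(m,\rho)$ be the payoff of expert $1$ from message $m$ against $\sigma_{-1}$ when $r_2$ is uniform and the risky action succeeds with probability $v_0(\rho,r_2)$. This payoff is affine in $\rho$.

Each strategy $\sigma_1(r)$ leads to the safe action, so its payoff does not depend on $\rho$. The three types can imitate one another, so these payoffs share a common value $F^*$. Equilibrium gives $F(m,\pm1)\le F^*$ for every $m$. Therefore $F(m,\rho)\le F^*$ for all $\rho\in[-1,1]$.

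At $I_1$, let each type $(r_i,\xi_i)$ play $\sigma_i(r_i)$, and let the uninformed experts play as before. A type of expert $1$ earns $F^*$, and would earn $F(m,\rho_1)\le F^*$ from any message $m$. Expert $2$ is symmetric. The uninformed experts face the same distribution of messages and outcomes as at $I_0$. This profile is therefore an equilibrium. It always selects the safe action, which is wrong whenever $\xi_1=\xi_2$. ∎

## 5. Further Cases

### 5.1 Payments That Ignore the Principal's Preferences

The payments of $\mathcal M_N$ depend on $d$. A principal may be unable to state her preferences in advance, or unwilling to give the experts any stake in the outcome. Both concerns can be met when there are no twins.

**Proposition 3.** *There is a mechanism whose tests and payments do not depend on $d$, and which solves every nonredundant structure without twins, for every $d$. Its equilibrium payments do not depend on the outcome. Conversely, if some expert has twins, no mechanism has an exact and strictly separating equilibrium whose payments do not depend on the outcome.*

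*Proof.* Modify $\mathcal M_N$ as follows.

- Make offers to $i$ only if he has no twins in $J$, and use the score $x=\frac34+\frac14\beta$. It is strict, takes values in $[\frac12,1]$, and does not depend on $o$.
- Pay $X_\ell$ directly, with or without a test, in place of the reward terms in items 1 and 2 of the payment rule.
- When there is no test, take $\bar a(c)$.

Formula (4) holds with $\bar X_\ell=X_\ell$, and $U_x$ does not depend on $d$. The proof of Theorem 1 applies unchanged.

For the converse, the score $x$ in the proof of Theorem 2 would not depend on $o$. Twins $s,r$ would then satisfy $U_x(s,s)>U_x(s,r)=U_x(r,r)$. By symmetry $U_x(r,r)>U_x(s,s)$, a contradiction. ∎

### 5.2 Comparison with Hudson (2025)

Hudson assumes that $q$ is known to every expert. His zero-sum scoring rules make the best action the only equilibrium action. Combined with a decision rule that seeks out disagreement, they are strictly proper. In our model, his assumption says that each component is a single profile. Such structures have no twins, so Proposition 3 covers them, and like his rules it pays the experts without reference to the principal's preferences. Theorem 2 identifies how far the conclusion extends under private information, and Theorem 3 shows that it cannot extend to all structures.

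The extension has costs. Our payments are not zero-sum. The principal must commit to random tests off the equilibrium path. The general mechanism asks countably many questions and is discontinuous in the answers, although the two-state mechanism needs only seven reports per expert. We also assume a common prior and do not consider collusion.

## 6. Related Literature

**Decision markets.** The full-support theorem of Chen et al. (2014) concerns rules under which each expert submits only conditional forecasts. Our experts also answer questions about one another, and those answers determine when a test is needed. Oesterheld and Conitzer (2020) characterize the rules that elicit an honest recommendation. These amount to giving or selling shares in the outcome, and we use shares in proving Proposition 2(b). Wang and Pfeiffer (2023) obtain incentive compatibility with a deterministic decision by scoring forecasts against a proxy signal. Our results add uniqueness, independence from the prior, and a necessary and sufficient condition. Hudson, Sosis and Petrov (2026) apply Hudson's rules to the choice of an outcome partition, still with common beliefs.

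**Peer prediction.** Scoring an expert against his peers goes back to Crémer and McLean (1988), Prelec (2004), and Miller, Resnick and Zeckhauser (2005). The absence of twins is the stochastic relevance condition of that literature. Witkowski et al. (2017) score against an unbiased proxy, so truthfulness depends on the proxy being unbiased. Under the RSR, a biased proxy triggers tests and leaves the claim truthful. Correcting a proxy by an inverse-probability-weighted observation is the device behind doubly robust estimation (Robins, Rotnitzky and Zhao, 1994). Here the expert's own residual sets the probability of observation.

**Implementation.** Eliciting belief hierarchies one level at a time is due to Abreu and Matsushima (1992) and Bergemann, Morris and Takahashi (2017). Applied directly to our problem, that method needs a random action with small but positive probability. The RSR removes this probability in equilibrium. Ollár and Penta (2017) obtain uniqueness from belief-based adjustments to transfers, given known moment conditions. Definition 2 and the duality in Lemma 1 follow Rahman's (2012) treatment of undetectable deviations.

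## References

Abreu, D., and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Incomplete information. Working paper.

Bergemann, D., S. Morris, and S. Takahashi (2017). Interdependent preferences and strategic distinguishability. *Journal of Economic Theory* 168.

Chen, Y., I. A. Kash, M. Ruberry, and V. Shnayder (2014). Eliciting predictions and recommendations for decision making. *ACM Transactions on Economics and Computation* 2.

Chen, Y.-C., R. Wang, and X. Zhang (2026). How to ask for belief statistics without distortion? arXiv preprint.

Crémer, J., and R. P. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. *Econometrica* 56.

Hanson, R. (2013). Shall we vote on values, but bet on beliefs? *Journal of Political Philosophy* 21.

Hudson, R. (2025). Joint scoring rules: Zero-sum competition avoids performative prediction. arXiv:2412.20732.

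Hudson, R., B. Sosis, and A. Petrov (2026). Decision-relevant predictions: Attention management with joint scoring rules. arXiv:2611.41843.

Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

Mertens, J.-F., and S. Zamir (1985). Formulation of Bayesian analysis for games with incomplete information. *International Journal of Game Theory* 14.

Miller, N., P. Resnick, and R. Zeckhauser (2005). Eliciting informative feedback: The peer-prediction method. *Management Science* 51.

Oesterheld, C., and V. Conitzer (2020). Decision scoring rules. *WINE*.

Ollár, M., and A. Penta (2017). Full implementation and belief restrictions. *American Economic Review* 107.

Othman, A., and T. Sandholm (2010). Decision rules and decision markets. *AAMAS*.

Prelec, D. (2004). A Bayesian truth serum for subjective data. *Science* 306.

Rahman, D. (2012). But who will monitor the monitor? *American Economic Review* 102.

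Robins, J. M., A. Rotnitzky, and L. P. Zhao (1994). Estimation of regression coefficients when some regressors are not always observed. *Journal of the American Statistical Association* 89.

Wang, W., and T. Pfeiffer (2023). Proxy forecasting to avoid stochastic decision rules in decision markets. arXiv preprint.

Witkowski, J., P. Atanasov, L. H. Ungar, and A. Krause (2017). Proper proxy scoring rules. *AAAI*.

## Appendix: Proofs

**Proof of Proposition 2.** Part (a) holds because there are no pairs on which to place a flow.

For (b), suppose $s,r$ have the stated property. Then $R_{s\to r}=R_{r\to r}$ and $R_{r\to s}=R_{s\to s}$. The flow with $\lambda(s,r)=\lambda(r,s)=1$, and zero elsewhere, is undetectable.

Conversely, let $\lambda\ne0$ be undetectable. Subtract from $u(a,o)$ a small multiple of the position of $a$ in the tie-breaking order. Since $T$ is finite, this gives a utility $u'$ for which $D(t)$ is the unique optimal action at every $t\in\operatorname{supp}\pi$.

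Apply (2) to the score $x(r,t_{-i},o)=u'(D(r,t_{-i}),o)$. Every bracket is nonnegative. It is zero only if $D(s,\cdot)=D(r,\cdot)$ at all profiles that the twins consider possible. So this equality holds whenever $\lambda(s,r)>0$, and then $R_{s\to r}=R_{s\to s}$.

Now apply (2) to the score

$$x(r,t_{-i},o)=2R_{r\to r}(t_{-i},o)-\|R_{r\to r}\|_2^2 .$$

On the support of $\lambda$, the bracket equals $\|R_{s\to s}-R_{r\to r}\|_2^2$, so it must vanish. Any pair with $\lambda(s,r)>0$ therefore has the stated property. ∎

**Proof of Lemma 2.** For a type $s$ of expert $j$, and for each $(a,o)$, consider the following finite measure on $C^{n-1}$, where $\delta$ denotes a point mass:

$$\nu^s_{a,o}=\sum_{t_{-j}}\pi(t_{-j}\mid s)\,q_a(o\mid s,t_{-j})\,\delta_{h_{-j}(t_{-j})}.$$

The list $h_j(s)$ contains the integral of every monomial against each of these measures. By the Stone–Weierstrass theorem, polynomials are dense among the continuous functions on $C^{n-1}$. Hence $h_j(s)$ determines the measures.

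*Injectivity.* We show by induction on $k$, for all experts at once, that types with equal true answers lie in the same stage-$k$ class. This is clear for $k=0$. If it holds for $k$, then every product $E$ of stage-$k$ classes is a union of fibers of $h_{-j}$. The sum that defines stage $k+1$ is then $\nu^s_{a,o}(h_{-j}(E))$, which depends only on $h_j(s)$. Nonredundancy now gives injectivity.

*Uniqueness.* Name the types by their true answers. The measure $\sum_o\nu^s_{a,o}$ identifies the profiles that $s$ considers possible and their conditional probabilities. Dividing $\nu^s_{a,o}$ by it identifies $q$ at those profiles. Repeating this for each newly identified type recovers every type, conditional belief and forecast of a connected structure.

For $t\in\operatorname{supp}\pi$ we have

$$\pi_i(t_i)\,\pi(t_{-i}\mid t_i)=\pi_j(t_j)\,\pi(t_{-j}\mid t_j).$$

This fixes the ratio of the marginal probabilities of any two linked types. Connectedness and normalization then determine $\pi$.

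*Measurability.* Fix the numbers of types. Consider the connected nonredundant structures whose types are numbered in the lexicographic order of their true answers, with $q$ set to a fixed value off the support. They form a Borel subset of a Euclidean space, because they are defined by countably many conditions on rational functions of $(\pi,q)$.

Mark one type of expert $j$, and take the countable disjoint union over the numbers of types and the mark. The map sending such a marked structure to the true answers of its marked type is Borel. It is injective by the uniqueness just proved. By the Lusin–Souslin theorem, an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse (Kechris, 1995, Section 15.A). ∎
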